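# Exact hyperangular spectrum of large repulsive boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adiabatic hyperspherical description of $N$ bosons rests on the eigenvalues of an angular Hamiltonian, which for large $N$ have been estimated with restricted trial functions. We determine them with all correlations included, for smooth repulsive potentials of finite range, as $N\to\infty$ at any fixed ratio of $N$ times the scattering length to the trap length. Every low-lying hyperradial potential, itself of order $N\hbar\omega$, is obtained with an error $o(\hbar\omega)$. The levels are those of Bogoliubov oscillators subject to one linear constraint, and they depend on the interaction only through the scattering length. A sum of two-body amplitudes misses the lowest potential by an amount of order $N\hbar\omega$. So does a sum of $k$-body amplitudes, unless $k$ is proportional to $N$. We also find the diagonal non-adiabatic coupling and the limiting error of the one-channel radial equation.

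## I. Introduction

The mean-field picture of a trapped Bose gas gives all particles the same orbital and leaves out their correlations. The adiabatic hyperspherical method offers a different reduction. The overall size $\rho$ is treated as a slow coordinate, and all other degrees of freedom are collected in the eigenvalues $\lambda_n(\rho)$ of an angular Hamiltonian. This reformulation is exact. However, the angular problem has $3N-4$ variables, and for more than a few particles it has been treated with restricted wave functions.

Bohn, Esry and Greene used a constant angular function and a zero-range interaction [1]. Sørensen, Fedorov and Jensen included two-body correlations by writing the angular function as a sum of pair amplitudes, and derived the optimal equation for the amplitude [2,3]. The potential-harmonics expansion uses the same kind of space [4]. Later work introduced constrained pair products [5] and products of variational orbitals [6]. These methods provide estimates or upper bounds, without control of the error.

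More is known about the full Hamiltonian of a repulsive gas. Its ground state energy is given to leading order by the Gross–Pitaevskii functional [7]. Bogoliubov's predictions for the next order and for the excitations have been proved on a torus [8] and in traps [9–11]. These theorems do not determine $\lambda_n$. Fixing $\rho$ is a singular constraint, which removes a part of the kinetic energy that couples all the particles.

The purpose of this paper is to solve the angular problem for large $N$ with no ansatz for the wave function. We obtain every low-lying $\lambda_n$, which is of order $N^2$, with an error $o(N)$. We then use the solution to find the errors of the pair decomposition of Ref. [2] and of the adiabatic approximation. We treat repulsive potentials only. The attractive potentials and many-body Efimov states also considered in Ref. [2] are outside our scope.

The derivation takes Refs. [9–11] as input and borrows several tools. The replacement of a short-range potential by a soft one goes back to Dyson [12], and we use the truncated scattering solution of Ref. [10]. The counting of excited particles with projectors follows Pickl [13], and the passage to the limit is a convergence of forms in the sense of Mosco [14]. Gaussian ground-state fluctuations were proved on the torus in Ref. [15]. The link between constrained coordinates and sum rules is familiar from nuclear physics [16].

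## II. The $N$-body problem and the hyperspherical formulation

We first define the angular problem, then state the known results that we need, and finally give the solution.

### A. Hamiltonian and coordinates

In units $\hbar=2m=1$ the Hamiltonian of $N$ bosons is

$$H=\sum_i h_i+\sum_{i<j}V_{ij},\qquad h=-\Delta+\frac{\omega^2r^2}{4},\qquad V_{ij}=N^2V(Nr_{ij}).\tag{1}$$

The function $V\in C^2(\mathbb R^3)$ is radial and non-negative, has $V(0)>0$, and vanishes for $r>r_0$. Its scattering length $a$ is arbitrary but fixed, so the physical scattering length is $a_s=a/N$. The letter $C$ denotes positive constants independent of $N$.

Let $\vec y=N^{-1/2}\sum_i\vec r_i$ and $\rho^2=N^{-1}\sum_{i<j}r_{ij}^2$, so that $\sum_ir_i^2=y^2+\rho^2$. After a factor $\rho^{-(3N-4)/2}$ is extracted from the wave function,

$$H=H_{\rm cm}-\partial_\rho^2+\mathcal W(\rho),\qquad H_{\rm cm}=-\Delta_y+\frac{\omega^2y^2}{4},\tag{2}$$

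$$\mathcal W(\rho)=\frac{\hat h_\Omega+\frac14(3N-4)(3N-6)}{\rho^2}+\frac{\omega^2\rho^2}{4},\qquad \hat h_\Omega=\hat\Lambda^2+\rho^2\sum_{i<j}V_{ij}.\tag{3}$$

Here $\hat\Lambda^2$ is minus the Laplacian on the sphere of hyperangles $\Omega$. The operator $\hat h_\Omega$ is that of Ref. [2], acting on all permutation-symmetric angular functions. Its eigenvalues, with multiplicity, are $\lambda_0<\lambda_1\le\dots$, and its normalized eigenfunctions are $\Phi_n$. The corresponding eigenvalues $W_n(\rho)$ of $\mathcal W(\rho)$ are the hyperradial potentials.

### B. Mean field and Bogoliubov modes

Put $g=8\pi a$. The functional

$$\int\Big(|\nabla\varphi|^2+\frac{\omega^2r^2}{4}\varphi^2+\frac g2\varphi^4\Big),\qquad\|\varphi\|=1,$$

has minimum $e_{\rm GP}$ and a unique positive minimizer $\varphi$ [7], which is a radial Schwartz function. Let $p=|\varphi\rangle\langle\varphi|$, $q=1-p$ and $\mathcal N=\sum_iq_i$. Define

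$$D=h+g\varphi^2-\mu,\qquad K=g\,q\varphi^2q,\qquad \mathsf E=\big[D^{1/2}(D+2K)D^{1/2}\big]^{1/2},\tag{4}$$

where $\mu$ is fixed by $D\varphi=0$. We regard these as operators on $\varphi^\perp$, where $D$ and $\mathsf E$ are strictly positive with discrete spectrum. The eigenvalues $e_j$ of $\mathsf E$ are the Bogoliubov frequencies.

Let $E_N$ be the ground state energy of $H$, and let $A_N=H-E_N$. The following results are known for Eq. (1).

**(a)** $H\ge Ne_{\rm GP}+\mathcal N/C-C$ (Ref. [9], Theorem 1.1).

**(b)** $E_N=Ne_{\rm GP}+E^{(1)}+o(1)$, where $E^{(1)}=E_{\rm Bog}-\frac g2\int\varphi^4$. The constant $E_{\rm Bog}$ is an explicit trace that depends only on $a$ and $\omega$ (Ref. [11], Theorem 1.1).

**(c)** The ordered eigenvalues of $A_N$ converge, with multiplicity, to the ordered finite sums $\sum_jn_je_j$ with integers $n_j\ge0$ (Ref. [10], Theorem 1, and Ref. [11]).

From (a) and (b),

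$$\mathcal N\le C(A_N+1),\qquad E_N\le CN.\tag{5}$$

### C. The $\lambda$-spectrum for large $N$

Set

$$s=\int r^2\varphi^2,\qquad\rho_N=\sqrt{Ns},\qquad f_*=\frac{(r^2-s)\varphi}{2\sqrt s},\qquad c=D^{1/2}f_*.$$

The identity $\langle f,Df\rangle=\int\varphi^2|\nabla(f/\varphi)|^2$ gives $\|c\|=1$. Also $Df_*=-(2\vec r\cdot\nabla\varphi+3\varphi)/\sqrt s$. Differentiating the equation $D\varphi=0$ under dilations yields

$$(D+2K)Df_*=4\omega^2f_*-\frac{2g}{\sqrt s}\,q\varphi^3 .\tag{6}$$

Thus $c$ is in the domain of $\mathsf E^2$, and

$$\nu^2\equiv\langle c,\mathsf E^2c\rangle=4\omega^2+\frac{3g}{s}\int\varphi^4 .$$

The vector $c$ is not an eigenvector of $\mathsf E$. Otherwise Eq. (6) would make $\varphi^2$ a polynomial.

Let $P$ project onto $c^\perp$, and let $\mathsf E_\perp=(P\mathsf E^2P)^{1/2}$ act on $c^\perp$. Since $c$ is radial, all modes of nonzero angular momentum keep their frequencies. These include the three center-of-mass modes $D^{1/2}r_\alpha\varphi$, of frequency $\omega$. The monopole frequencies excited by $c$ are replaced by the zeros $\epsilon$ of $\langle c,(\mathsf E^2-\epsilon^2)^{-1}c\rangle$, which interlace them.

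Let $\epsilon_k$ be the eigenvalues of $\mathsf E_\perp$ with the three center-of-mass modes left out. Let $0=\tau_0<\tau_1\le\dots$ be the ordered finite sums $\sum_kn_k\epsilon_k$. Finally, define

$$G(t)=\langle c,(\mathsf E^2+t^2)^{-1}c\rangle,\qquad\omega_*^2=\frac1{G(0)},\qquad\sigma=-\frac1{2\pi}\int_0^\infty\ln\big[t^2G(t)\big]\,dt.\tag{7}$$

Jensen's inequality, applied to the spectral measures of $\mathsf E^{-2}$ and $\mathsf E^2$, gives $\omega_*/2<\sigma<\nu/2$.

**Theorem 1.** *For every $n$, as $N\to\infty$ and uniformly for bounded $x$,*

$$W_n(\rho_N+x)=E_N-\frac{3\omega}2-\sigma+\frac{\omega_*^2x^2}{4}+\tau_n+o(1).\tag{8}$$

*In particular,*

$$\lambda_n(\rho_N)=N^2\Big[s\,e_{\rm GP}-\frac{\omega^2s^2}4-\frac94\Big]+N\Big[\frac{15}2+s\Big(E^{(1)}-\frac{3\omega}2-\sigma+\tau_n\Big)\Big]+o(N).\tag{9}$$

The operator $\hat h_\Omega$ does not contain $\omega$. Moreover $s$ depends continuously on $\omega$, tends to infinity as $\omega\to0$, and tends to zero as $\omega\to\infty$. Hence Eq. (9) gives $\lambda_n(\sqrt{Ns})$ for every $s>0$, with $\omega$ as a parameter.

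As a check, take $g=0$. Then $s=3/\omega$, $\sigma=\omega$, and each $\tau_n$ is an integer multiple $\mathcal K\omega$. Equation (9) becomes $\lambda=3N\mathcal K+o(N)$, in agreement with the free spectrum $\mathcal K(\mathcal K+3N-5)$.

## III. Solution of the angular equation

We first show that the angular problem varies slowly with $\rho$. We then identify the low-energy states of $H$ with those of a set of oscillators, and the hyperradius with one oscillator coordinate. This allows us to fix that coordinate in the limit.

### A. Dependence on the hyperradius

Appendix A proves the form inequalities

$$\pm\rho\,\mathcal W'\le C\mathcal W,\qquad\pm\rho^2\mathcal W''\le C\mathcal W,\tag{10}$$

with $C$ independent of $N\ge3$, $\rho$ and $\omega$. By Gronwall's inequality and Taylor's formula, $\mathcal W(\rho+l)$ differs from $\mathcal W(\rho)+l\,\mathcal W'(\rho)$ by at most $Cl^2\mathcal W(\rho)/\rho^2$ when $|l|\le\rho/2$.

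Let $\Phi$ be a normalized angular function, and put $W_\Phi=\langle\Phi,\mathcal W(\rho)\Phi\rangle$. Multiply $\Phi$ by the center-of-mass ground state and by a normalized radial bump of half-width $l$, symmetric about $\rho$. The linear term cancels, so the energy of this state is at most $3\omega/2+C/l^2+(1+Cl^2/\rho^2)W_\Phi$. The centrifugal term ensures $\rho^2W_\Phi\ge\max(1,N^2/C)$. Choosing $l=\frac12\rho\,(\rho^2W_\Phi)^{-1/4}$ gives

$$\langle H\rangle\le\frac{3\omega}2+\Big(1+\frac CN\Big)W_\Phi .\tag{11}$$

Together with Eq. (5), this shows that $\mathcal W(\rho)\ge E_N-C$ for all $\rho$.

Write $x_N=\rho-\rho_N$ and $\pi_N=-i\partial_\rho$. For a fixed large constant $C_0$ we then have

$$A_N+C_0=\pi_N^2+B_N(x_N),\qquad B_N(x)\equiv H_{\rm cm}+\mathcal W(\rho_N+x)-E_N+C_0\ge1.\tag{12}$$

For bounded $x$ we have $\mathcal W/\rho^2\le CB_N$, because $E_N/\rho^2$ is bounded. Thus $\pm B_N''\le CB_N$. Taylor's formula also gives $0\le B_N(x\pm1)\le CB_N(x)\pm B_N'(x)$. On bounded intervals, therefore,

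$$\pm B_N'\le CB_N,\qquad\pm B_N''\le CB_N,\qquad B_N(x')\le e^{C|x-x'|}B_N(x).\tag{13}$$

### B. The limiting oscillators

For real $f\perp\varphi$ let $b(f)=N^{-1/2}\sum_i(|\varphi\rangle\langle f|)_i$. Both $b(f)$ and $b^\dagger(f)$ are bounded by $\|f\|(\mathcal N+1)^{1/2}$. They satisfy $[b(f),b(f')]=0$ and $[b(f),b^\dagger(f')]=\langle f,f'\rangle+O(\mathcal N/N)$.

Call a bosonic vector $\Psi$ *regular* if $\|(A_N+1)\Psi\|\le1$. Appendix B proves that, for Schwartz functions $f$,

$$\Big\langle\Psi',\Big([H,b(f)]+b\big((D+K)f\big)+b^\dagger(Kf)\Big)\Psi\Big\rangle\to0,\tag{14}$$

uniformly over regular $\Psi$ and $\Psi'$.

Let $\theta_j$ be real orthonormal eigenvectors of $\mathsf E$, and put $f_j=D^{-1/2}\theta_j$. Then $(D+2K)Df_j=e_j^2f_j$ and $\langle f_j,Df_k\rangle=\delta_{jk}$. The $f_j$ are Schwartz functions by elliptic regularity. Define

$$\xi_j=b(f_j)+b^\dagger(f_j),\qquad\pi_j=\frac i2\big[b^\dagger(Df_j)-b(Df_j)\big],\qquad\beta_j=\frac{\sqrt{e_j}}2\,\xi_j+\frac{i\pi_j}{\sqrt{e_j}}.$$

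By Eq. (14), the matrix elements of $[H,\beta_j]+e_j\beta_j$ between regular vectors tend to zero uniformly.

Choose a real orthonormal eigenbasis $\Psi_m$ of $A_N$ with ordered eigenvalues $\alpha_m^N$. By (c), $\alpha_m^N\to\alpha_m$. We use these bases to identify all the $N$-body spaces with $\ell^2$, and set $A=\operatorname{diag}(\alpha_m)$. Let $\mathcal D$ be the span of the basis vectors.

We write $\Psi_N\rightsquigarrow\psi$ if $\Psi_N\to\psi$ in norm and the energies $\langle\Psi_N,A_N\Psi_N\rangle$ stay bounded. Since $\alpha_m\to\infty$, any sequence of bounded norm and energy has such a subsequence, and $\psi$ is in the form domain of $A$. We pass to subsequences freely, because the limits in our theorems do not depend on them.

Taking the supremum over regular $\Psi'$ gives, in norm,

$$\beta_j\Psi_m=(\alpha_m^N-e_j+1)(A_N+1)^{-1}\beta_j\Psi_m+o(1).$$

The left side is bounded by Eq. (5), so the sequence is precompact. Its limit is zero or an eigenvector of $A$ with eigenvalue $\alpha_m-e_j$. The same holds for $\beta_j^\dagger$, with $\alpha_m+e_j$.

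A diagonal subsequence therefore defines mutually adjoint operators $\beta_j,\beta_j^\dagger$ that map $\mathcal D$ into itself. The convergence is in norm, so they obey the canonical commutation relations. Since $A\ge0$, every $\beta_j$ annihilates $\Psi_0$. The occupation-number states built on $\Psi_0$ are then orthonormal eigenvectors of $A$ with eigenvalues $\sum_jn_je_j$. By (c) they are complete. Thus $\ell^2$ is the Fock space of these modes, and $A=\sum_je_j\beta_j^\dagger\beta_j$.

### C. The hyperradius as an oscillator coordinate

Put $c_j=\langle\theta_j,c\rangle$, and define on the Fock space $\hat x=\sum_jc_j\xi_j$ and $\hat\pi=\sum_jc_j\pi_j$. We shall prove that

$$x_N\Psi_m\to\hat x\Psi_m,\qquad\pi_N\Psi_m\to\hat\pi\Psi_m\quad\text{in norm.}\tag{15}$$

We repeatedly use the following identity for a real function $F$ of the coordinates:

$$\langle F\Psi_m,(A_N-\alpha^N_m)F\Psi_m\rangle=\|(\nabla F)\Psi_m\|^2.\tag{16}$$

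Suppose that the right side is bounded, and that each matrix element $\langle\Psi_{m'},F\Psi_m\rangle$ is bounded. Expanding in the eigenbasis then shows that $F\Psi_m$ has bounded norm and energy.

*Moments.* Let $H'$ be the Hamiltonian of particles $2,\dots,N$. Adding a particle in the state $\varphi$ to the ground state of $H'$ costs at most $C$, since $\int V_{12}\,d^3r_1=O(1/N)$. The bosonic ground state of $H$ is also its unrestricted ground state, so $H'\ge E_N-C$. Hence $A_N\ge\omega^2r_1^2/4-C$ without symmetry restriction. Equation (16) with $F=r_1^n$ now shows inductively that every $\|r_1^n\Psi_m\|$ is bounded. By Hölder's inequality,

$$\|r_1q_1\Psi_m\|^2\le\|q_1\Psi_m\|^{4/3}\|r_1^3q_1\Psi_m\|^{2/3}\le CN^{-2/3}.$$

*Position.* Consider

$$X=\frac1{2\rho_N}\sum_i(r_i^2-s)=b(f_*)+b^\dagger(f_*)+\frac1{2\rho_N}\sum_iq_i(r_i^2-s)q_i .$$

The last term has matrix elements $O(N^{-1/6})$. The expansion $f_*=\sum_jc_jf_j$ converges in $L^2$, so the matrix elements of $X$ converge to those of $\hat x$. Since $|\nabla X|^2=\sum_ir_i^2/\rho_N^2$ has bounded expectation, $X\Psi_m$ is bounded.

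Next we have

$$X=x_N+\frac{x_N^2+y^2}{2\rho_N},\qquad|x_N|\le2|X|+\frac{y^2}{\rho_N}.$$

The vector $y^2\Psi_m$ is bounded, because $H_{\rm cm}$ commutes with $H$ and $H_{\rm cm}\le A_N+3\omega/2$. Thus $x_N\Psi_m$ is bounded, and $x_N$ has the same limiting matrix elements as $X$. Equation (16) with $|\nabla x_N|=1$ bounds the energy of $x_N\Psi_m$. This proves the first part of Eq. (15).

*Momentum.* Since $\pi_N=\frac i2[H,x_N]$, its matrix elements converge to those of $\frac i2[A,\hat x]=\hat\pi$. The norm of $\pi_N\Psi_m$ is bounded by Eq. (12). Differentiating the eigenvalue equation in $\rho$ gives

$$\langle\pi_N\Psi_m,(A_N-\alpha_m^N)\pi_N\Psi_m\rangle=\tfrac12\langle\mathcal W''\rangle\le C\langle\mathcal W/\rho^2\rangle,$$

with expectations in $\Psi_m$. There are no boundary terms, since the reduced function vanishes to high order at $\rho=0$.

Equation (16) with $F=1/\rho$ gives $\langle\mathcal W/\rho^2\rangle\le CN\langle\rho^{-2}\rangle+\langle\rho^{-4}\rangle$. The centrifugal term gives $\langle\rho^{-2}\rangle\le C/N$ and $\langle\rho^{-4}\rangle\le CN^{-2}\langle\mathcal W/\rho^2\rangle$. Hence $\pi_N\Psi_m$ has bounded energy, and Eq. (15) follows.

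### D. Oscillators at fixed hyperradius

Let $\mathsf E_0=\nu\oplus\mathsf E_\perp$, according to the decomposition into $c$ and $c^\perp$. Then

$$\mathsf E^2-\mathsf E_0^2=|c\rangle\langle z|+|z\rangle\langle c|,\qquad z=P\mathsf E^2c .$$

We use the standard diagonalization of quadratic Hamiltonians [17,18] in the following form. Suppose two frequency operators are bounded below by a positive constant and their squares differ by a finite-rank operator. Then their Fock representations of the fields $\xi,\pi$ are unitarily equivalent. The two oscillator Hamiltonians have the same form domain, and their zero-point energies differ by half the trace of the difference of the frequency operators.

Our Fock space can therefore be written as $L^2(\mathbb R;\mathcal F_\perp)$, where $\mathcal F_\perp$ is the Fock space of $\mathsf E_\perp$. In this representation $\hat x=x$, $\hat\pi=-i\partial_x$, and $A+C_0=\hat\pi^2+B(\hat x)$, with

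$$B(x)=A_\perp+\frac x2\,z\cdot\xi+\frac{\nu^2x^2}4-\frac12\operatorname{tr}(\mathsf E-0\oplus\mathsf E_\perp)+C_0.$$

Here $A_\perp$ is the oscillator Hamiltonian of $\mathsf E_\perp$, with ground state energy zero.

To evaluate the trace, let $R=(\mathsf E^2+t^2)^{-1}$. The corresponding resolvent of $\mathsf E_\perp^2$, extended by zero on $c$, is $R-R|c\rangle\langle c|R/G(t)$. Using $\mathsf E=\frac2\pi\int_0^\infty(1-t^2R)\,dt$ we obtain

$$\operatorname{tr}(\mathsf E-0\oplus\mathsf E_\perp)=\frac2\pi\int_0^\infty\Big(1+\frac{tG'(t)}{2G(t)}\Big)dt=2\sigma.$$

The last step is a partial integration, with $t^2G=1+O(t^{-2})$ at large $t$.

The vector $d=\omega_*^2\mathsf E^{-2}c-c$ lies in $c^\perp$. It satisfies $\mathsf E_\perp^2d=-z$ and $\nu^2+\langle z,d\rangle=\omega_*^2$. Completing the square gives

$$B(x)=e^{-ix\,d\cdot\pi}A_\perp e^{ix\,d\cdot\pi}+\frac{\omega_*^2x^2}4-\sigma+C_0.\tag{17}$$

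The eigenvectors $\chi_i(x)$ of $B(x)$ are thus displaced oscillator states.

### E. Convergence of the eigenvalues

Define the non-negative form

$$\mathcal B_N[\Psi]=\int\langle\Psi(x),B_N(x)\Psi(x)\rangle\,dx=\langle\Psi,(A_N+C_0)\Psi\rangle-\|\pi_N\Psi\|^2,$$

and define $\mathcal B$ likewise from $B(x)$. Equation (15) has three consequences.

**(i)** *If $\Psi_N\rightsquigarrow\psi$, then $\pi_N\Psi_N\to\hat\pi\psi$ weakly and $\mathcal B[\psi]\le\liminf\mathcal B_N[\Psi_N]$.*

The vectors $\pi_N\Psi_N$ are bounded by Eq. (12), and their components converge by Eq. (15). For $\chi\in\mathcal D$, positivity gives $\mathcal B_N[\Psi_N]\ge2\operatorname{Re}\mathcal B_N(\Psi_N,\chi)-\mathcal B_N[\chi]$. The right side converges to the same expression for $\mathcal B$ and $\psi$. Now let $\chi\to\psi$ in the form norm of $A$.

**(ii)** *For each $\psi$ in the form domain of $A$ there is a sequence $\Psi_N\rightsquigarrow\psi$ with $\mathcal B_N[\Psi_N]\to\mathcal B[\psi]$.*

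This holds on $\mathcal D$ by Eq. (15). In general, truncate $\psi$ in the eigenbasis and remove the truncation sufficiently slowly.

**(iii)** *If $\Psi_N\rightsquigarrow\psi$ and $\Psi_N'\rightsquigarrow\psi'$, then $\langle\Psi_N(x),\Psi'_N(x)\rangle\to\langle\psi(x),\psi'(x)\rangle$ locally uniformly in $x$.*

Since $\mathcal D$ is a core for $\hat x$, Eq. (15) implies $u(x_N)\to u(\hat x)$ strongly for every bounded continuous $u$. The overlaps therefore converge weakly. They are also uniformly Hölder continuous, because $\pi_N\Psi_N$ and $\pi_N\Psi_N'$ are bounded.

Let $S_n^N(x)$ and $S_n(x)$ be the sums of the lowest $n$ eigenvalues of $B_N(x)$ and $B(x)$. Fix $x_0$, and let $u$ be a real normalized smooth function supported in $|x-x_0|<\delta$.

*Lower bound.* Suppose $S_n^N(x_0)\to S<\infty$ along a subsequence. Multiply the lowest $n$ eigenvectors of $B_N(x_0)$ by $u(x)$. By Eq. (13) the products have bounded energy, so we may take limits $\psi_1,\dots,\psi_n$. By (iii), $\langle\psi_i(x),\psi_j(x)\rangle=u(x)^2\delta_{ij}$. The variational principle, (i) and Eq. (13) give

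$$\int u^2S_n\,dx\le\sum_i\mathcal B[\psi_i]\le e^{C\delta}S .$$

*Upper bound.* Apply (ii) to the lowest $n$ functions $u(x)\chi_i(x)$. By (iii), the Gram matrix of the approximating vectors at fixed $x$ is at least $u(x)^2-\eta_N$ on the support of $u$, where $\eta_N\to0$. The variational principle and Eq. (13) give

$$e^{-C\delta}S_n^N(x_0)\int(u^2-\eta_N)_+\,dx\le\int u^2S_n\,dx+o(1).$$

Letting $N\to\infty$ and then $\delta\to0$ proves $S_n^N(x_0)\to S_n(x_0)$. Each eigenvalue therefore converges, and Eq. (13) makes the convergence locally uniform.

It remains to remove the center of mass. The spectrum of $B_N(x)$ consists of one ladder of $H_{\rm cm}$ on each $W_n-E_N+C_0$. The spectrum in Eq. (17) consists of the same ladder on each $\tau_n+\omega_*^2x^2/4-\sigma-3\omega/2+C_0$. The lowest level gives Eq. (8) for $n=0$. Deleting that ladder from both lists gives $n=1$, and so on. Equation (9) follows from Eq. (3) and (b). This proves Theorem 1.

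## IV. Angular and radial solutions

We now compare the exact solution with the two approximations on which the method of Ref. [2] rests.

### A. Few-body decompositions of the angular function

The leading coefficient in Eq. (9) is $s\int(|\nabla\varphi|^2+\frac g2\varphi^4)-9/4$. The zero-range value of Ref. [1] results when $\varphi$ is replaced by a Gaussian with the same $s$. For $a/\sqrt s\to\infty$ the density $\varphi^2$ approaches an inverted parabola, and the ratio of the exact coefficient to that value tends to $60\sqrt\pi/(49\sqrt7)\approx0.82$.

Pair amplitudes cannot recover the exact coefficient, and neither can amplitudes for larger groups of particles. Let $\lambda^{(k)}(\rho)$ be the infimum of $\langle\hat h_\Omega\rangle$ over normalized symmetric functions

$$\Phi=\sum_{|S|=k}\phi_S,$$

where $\phi_S$ depends only on $\rho$ and the relative positions within the set $S$. The variational equation of Ref. [2] is the case $k=2$.

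**Theorem 2.** *There is a constant $\gamma>0$ such that, for bounded $\rho-\rho_N$, large $N$ and all $k\le\gamma N$,*

$$\lambda^{(k)}(\rho)-\lambda_0(\rho)\ge\gamma N^2.\tag{18}$$

*Proof.* Let $\mathcal R_i$ average over rotations of $\vec r_{2i-1}-\vec r_{2i}$, with the center of that pair and all other particles fixed. These are $\lfloor N/2\rfloor$ commuting projections, and the rotations preserve $\rho$ and $\vec y$.

Each $\phi_S$ is invariant under all but at most $k$ of them. Hence $\Phi$ lies in the spectral subspace $\sum_i(1-\mathcal R_i)\le k$. By permutation symmetry,

$$\|(1-\mathcal R_1)\Phi\|^2\le\frac{k}{\lfloor N/2\rfloor}.\tag{19}$$

On the other hand, $t_\varphi=\|(1-\mathcal R_1)\,\varphi\otimes\varphi\|$ is positive. Otherwise $\varphi(\vec R+\vec r/2)\varphi(\vec R-\vec r/2)$ would be independent of the direction of $\vec r$. The Hessian of $\ln\varphi$ would then be isotropic everywhere, making $\varphi$ Gaussian. A Gaussian does not solve $D\varphi=0$ when $g>0$.

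Suppose $W_\Phi\le W_0(\rho)+\gamma'N$, and let $\Psi$ be the state constructed for Eq. (11). It also satisfies Eq. (19). By Theorem 1, $\langle\Psi,A_N\Psi\rangle\le\gamma'N+C$. Equation (5) then gives $\|(1-p_1p_2)\Psi\|^2\le C(\gamma'+1/N)$. For small $\gamma'$ and large $N$,

$$\|(1-\mathcal R_1)\Psi\|\ge t_\varphi-2\|(1-p_1p_2)\Psi\|\ge t_\varphi/2 .$$

This contradicts Eq. (19) when $k/N$ is small. Multiplication by $\rho^2\simeq Ns$ gives Eq. (18). ∎

Thus a fixed fraction of all pairs in the condensate is outside the relative s-wave, whereas a $k$-body decomposition allows a fraction of at most about $2k/N$.

### B. Radial solutions

With the off-diagonal couplings omitted, the lowest channel obeys

$$\Big(-\frac{d^2}{d\rho^2}+W_0(\rho)-Q_{00}^{(2)}(\rho)\Big)f=E_{0,l}\,f,\qquad Q_{00}^{(2)}=-\|\partial_\rho\Phi_0\|^2,\tag{20}$$

where $l=0,1,\dots$ labels the radial levels. The exact intrinsic ground state energy is $E_N-3\omega/2$.

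**Theorem 3.** *Let $\kappa=\frac14\langle d,\mathsf E_\perp d\rangle$. Then $-Q_{00}^{(2)}(\rho_N+x)\to\kappa$ uniformly for bounded $x$. For each $l$,*

$$E_{0,l}-\Big(E_N-\frac{3\omega}2\Big)\to\delta E+l\,\omega_*,\qquad\delta E=\frac{\omega_*}2+\kappa-\sigma>0.\tag{21}$$

*Proof.* Let $\Theta_N(x)$ be the real normalized ground state of $B_N(x)$. By Theorem 1 it is separated from the next level by a gap that stays positive as $N\to\infty$. Differentiate its eigenvalue equation twice and use Eq. (13). This bounds $B_N^{1/2}\partial_x\Theta_N$ and $B_N^{1/2}\partial_x^2\Theta_N$ uniformly for bounded $x$.

Let $u$ be smooth, compactly supported and equal to one on a given interval. Both $u\Theta_N$ and $\partial_x(u\Theta_N)$ have bounded energy. By (i) their limits are some $\psi$ and $\partial_x\psi$. By (i), (iii) and the convergence of the lowest eigenvalue, $\psi=e^{i\vartheta(x)}\chi_0(x)$ on that interval. Since $\langle\Theta_N,\partial_x\Theta_N\rangle=0$, property (iii) forces $\vartheta'=0$. Applying (iii) once more gives

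$$\|\partial_\rho\Phi_0\|^2\to\|\partial_x\chi_0\|^2=\|d\cdot\pi\,\chi_0\|^2=\kappa.$$

After subtraction of $E_N-3\omega/2$, the potential in Eq. (20) is therefore uniformly bounded below and converges locally uniformly to $\omega_*^2x^2/4+\kappa-\sigma$. Compactly supported trial functions give the upper bound in Eq. (21).

For the lower bound, note that Eq. (20) is the restriction of the form of $H-3\omega/2$ to functions $f\Theta_N$. Its low eigenfunctions thus give $N$-body states of bounded energy. By (iii), they lose no norm to large $|x|$. Lower semicontinuity and the min-max principle complete the convergence proof.

Finally, $\delta E$ is the expectation of $A$ in the state $f(x)\chi_0(x)$, where $f$ is the oscillator ground state of frequency $\omega_*$. In this state $\langle\hat x^2\rangle=\langle c,\mathsf E^{-2}c\rangle^{1/2}$. In the vacuum it equals $\langle c,\mathsf E^{-1}c\rangle$, which is strictly smaller because $c$ is not an eigenvector. The two states differ, so $\delta E>0$. ∎

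The radial spacing $\omega_*$ is the sum-rule frequency $(m_1/m_{-1})^{1/2}$ of the monopole response [16]. It lies strictly above the lowest Bogoliubov frequency excited by $r^2$, and strictly below $\nu=(m_3/m_1)^{1/2}$.

## V. Summary and conclusions

We have solved the hyperangular eigenvalue problem of a repulsive Bose gas for large $N$ at arbitrary fixed coupling $Na_s$. Equation (8) gives every low-lying hyperradial potential with an error that vanishes in units of the trap quantum. The formula contains only the Gross–Pitaevskii minimizer and one-particle operators built from it. Fixing the hyperradius removes one Bogoliubov oscillator, shifts the other monopole frequencies, and lowers the zero-point energy by $\sigma$.

The solution separates the two approximations of the hyperspherical method. The adiabatic approximation makes an error of order $\hbar\omega$ in the ground state energy, with the positive limit $\delta E$. Restricting the angular function to a sum of pair amplitudes makes an error of order $N\hbar\omega$, and no fixed order of additive correlations removes it.

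The results are asymptotic, and we have not obtained a rate of convergence. Hard cores and attractive interactions are not covered.

## Appendix A: Counting close pairs

For fixed $0<r_-\le r_+$ we first prove that, with $C$ independent of $N$,

$$\sum_{i<j}\mathbf 1(r_{ij}\le r_+)\le C\Big[-\sum_i\Delta_i+\sum_{i<j}\mathbf 1(r_{ij}\le r_-)\Big].\tag{A1}$$

Let $J$ be the set of particles with a neighbor within $r_+$. Tile space with cubes of diameter $r_-$, and let $m_\alpha$ count the members of $J$ in cube $\alpha$. Each cube is within $r_+$ of boundedly many others. The left side of Eq. (A1) is therefore at most

$$C\sum_\alpha m_\alpha^2=C\sum_\alpha m_\alpha(m_\alpha-1)+C|J|.$$

The first term is bounded by the last sum in Eq. (A1).

To bound $|J|$, fix all particles except $i$ and choose a maximal $r_-$-separated subset of their positions. The balls of radius $2r_+$ about these points have bounded overlap and cover the region where $i\in J$. Poincaré's inequality bounds $\int|\psi|^2$ over each ball by $C\int|\nabla_i\psi|^2$ over that ball, plus $C\int|\psi|^2$ over the concentric ball of radius $r_-$. Hence

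$$\mathbf 1(i\in J)\le C\Big[-\Delta_i+\sum_{j\ne i}\mathbf 1(r_{ij}\le r_-)\Big].$$

Summing over $i$ proves Eq. (A1). By translation invariance, the center-of-mass kinetic energy may be omitted from it.

Choose $r_+=2r_0$, and choose $r_-$ so that $V\ge V(0)/2$ on $[0,2r_-]$. Rescale lengths in Eq. (A1) by $1/N$. Apply the result to $u(\rho')\Phi(\Omega)$, where $u$ is normalized, is supported in $[\rho/2,2\rho]$, and has $\|u'\|\le C/\rho$.

At fixed $\Omega$, the distances at $\rho'$ and at $\rho$ differ by at most a factor two. The radial kinetic energy is absorbed by the centrifugal term. On the sphere of radius $\rho$ we therefore get

$$N^2\sum_{i<j}\mathbf 1(r_{ij}\le r_0/N)\le C\mathcal W(\rho).$$

Since $V\in C^2$, both $|\rho\,\partial_\rho V_{ij}|$ and $|\rho^2\partial_\rho^2V_{ij}|$ are at most $CN^2\mathbf 1(r_{ij}\le r_0/N)$. The other terms of $\mathcal W$ are non-negative and homogeneous in $\rho$. This proves Eq. (10).

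## Appendix B: Equations of motion

Here we prove Eq. (14). The vectors $\Psi$ and $\Psi'$ are regular, $u$ and $v$ are fixed real Schwartz functions, and $\mathcal N'=\sum_{i\ge3}q_i$.

### 1. Preliminary bounds

Equation (5) and permutation symmetry give

$$\|q_1\Psi\|^2\le C/N,\qquad\langle\Psi,h_1\Psi\rangle\le C,\qquad\|V_{12}^{1/2}\Psi\|^2\le C/N.\tag{B1}$$

Since $\int V_{1j}\,d^3r_1=O(1/N)$, the Cauchy–Schwarz inequality gives $\|\langle u|_1V_{1j}\Psi\|\le C/N$.

Write $H'=H-h_1-\sum_{j\ge2}V_{1j}$, which commutes with $q_1$. Use $q_1=1-p_1$ and drop the non-positive terms $-\langle h_1\rangle$ and $-\langle V_{1j}\rangle$. This gives

$$\langle\Psi,q_1H'\Psi\rangle\le\operatorname{Re}\langle q_1\Psi,H\Psi\rangle+|\langle p_1\Psi,h_1\Psi\rangle|+\sum_{j\ge2}|\langle p_1\Psi,V_{1j}\Psi\rangle|\le C.$$

By symmetry in particles $2,\dots,N$,

$$\|\nabla_2q_1\Psi\|^2\le C/N,\qquad\|V_{23}^{1/2}q_1\Psi\|^2\le C/N^2.\tag{B2}$$

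Put $\Xi=\langle u|_1\Psi'$. The vectors $\Xi$, $\nabla_2\Xi$ and $\mathcal N'^{1/2}\Xi$ are bounded, and $\|\nabla_3q_2\Xi\|^2\le C/N$. The following vector is also bounded:

$$(H'-E_N)\Xi=\langle u|_1A_N\Psi'-\langle hu|_1\Psi'-\sum_{j\ge2}\langle u|_1V_{1j}\Psi'.$$

### 2. Replacing the short-range potential

Let $f_0$ solve $(-2\Delta+V)f_0=0$ with $f_0\to1$ at infinity. Let $\zeta$ be a smooth radial cutoff between zero and one, equal to one for $r\le1/2$ and zero for $r\ge1$. Put

$$\ell=N^{-3/10},\qquad w(r)=\zeta(r/\ell)\,[1-f_0(Nr)].$$

Then $0\le w\le C/(Nr)$, so $\|w\|_1\le C\ell^2/N$ and $\|w\|_2\le C\ell^{1/2}/N$. For large $N$,

$$\big[-2\Delta+N^2V(Nr)\big]w=N^2V(Nr)-Y(r)/N,\qquad Y(r)=\ell^{-3}Y_1(r/\ell).$$

Here $Y_1=2a\Delta(\zeta/r)$ for $r>0$. It is smooth, radial and compactly supported, with $\int Y_1=g$. We claim that

$$\big\langle v(\vec r_1)\,\Xi,\,(V_{12}-Y_{12}/N)\Psi\big\rangle=O(\eta),\qquad\eta=\frac{\ell^2}N+\frac{\ell^{1/2}}{N^{3/2}}=o(N^{-3/2}).\tag{B3}$$

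Set $F=w(\vec r_1-\vec r_2)\,v(\vec r_1)\,\Xi$. Direct differentiation gives

$$\begin{aligned}(H-E_N)F={}&(V_{12}-Y_{12}/N)\,v\Xi+w\big[(hv)\Xi+v(H'-E_N)\Xi\big]\\&+2\nabla w\cdot\big(v\nabla_2\Xi-\Xi\nabla v\big)+\sum_{j\ge3}V_{1j}F.\end{aligned}\tag{B4}$$

We take the scalar product with $\Psi$ and show that every term other than the first on the right is $O(\eta)$.

*Left side.* The vector $Z=A_N\Psi$ is symmetric with norm at most one. We have $\|p_1F\|\le C\|w\|_1$. Since $\mathcal N\le\mathcal N'+2$, symmetry gives $\|(\mathcal N'+2)^{-1/2}q_1Z\|\le N^{-1/2}$. Also $\|(\mathcal N'+2)^{1/2}F\|\le C\|w\|_2$. Hence $|\langle F,Z\rangle|\le C\eta$.

*Second and third terms.* For any function $Z$, Young's inequality for $p_2Z$ and the Cauchy–Schwarz inequality for $q_2Z$ give

$$\Big\|\int w(\vec r_1-\vec r_2)\,Z\,d^3r_1\Big\|\le C\|w\|_1\|Z\|+\|w\|_2\|q_2Z\|.$$

By Eqs. (B1) and (B2), this is $O(\eta)$ when $Z$ is a bounded function of $\vec r_1$ times $\Psi$ or $\nabla_1\Psi$. That covers the second term, and also the third after a partial integration in $\vec r_1$.

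*Last term.* Its contribution is at most $N\|V_{13}^{1/2}F\|\,\|\mathbf 1(r_{12}\le\ell)V_{13}^{1/2}\Psi\|$. Splitting $\Psi$ with $p_2+q_2$ bounds the second norm by $C(\ell^{3/2}N^{-1/2}+N^{-1})$.

In the first norm, $p_2\Xi$ contributes at most $C\ell^{1/2}N^{-3/2}$. For $q_2\Xi$ use

$$\int V_{13}\,w(\vec r_1-\vec r_2)^2\,d^3r_1\le\frac{C}{N^3r_{23}^2}.$$

Hardy's inequality in $\vec r_3$ bounds this contribution by $CN^{-3/2}\|\nabla_3q_2\Xi\|\le CN^{-2}$, which is smaller. The product is $O(\eta)$, and Eq. (B3) follows.

### 3. Evaluation of terms

Let $O=|\varphi\rangle\langle f|$. By symmetry,

$$\langle\Psi',[H,b(f)]\Psi\rangle=\sqrt N\,\big\langle\Psi',\big([h,O]_1+(N-1)[V_{12},O_1]\big)\Psi\big\rangle .$$

Apply Eq. (B3) to both terms of the last commutator. Up to $o(1)$, the right side becomes

$$\sqrt N\,\langle\Psi',T\Psi\rangle,\qquad T=[h,O]_1+[Y_{12},O_1].$$

Here we also used $\|[Y_{12},O_1]\|\le C\|Y\|_2\le C\ell^{-3/2}$ to replace $(N-1)/N$ by one.

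Insert $(p_1+q_1)(p_2+q_2)$ on both sides of $T$. A term with a factor $q$ on each side is $O(\ell^{-3/2}/N)$ by Eq. (B1). So is a term with $q_1q_2$ on one side, because $T$ commutes with $\mathcal N'$ and

$$\|(\mathcal N'+1)^{-1/2}q_1q_2\Psi\|^2\le\frac{\langle\Psi,\mathcal N\Psi\rangle}{N(N-1)}\le\frac C{N^2}.$$

After multiplication by $\sqrt N$, these terms are $O(N^{-1/20})$.

In the remaining terms $Y$ is convolved with Schwartz functions, so it can be replaced by $g$ times a delta function with an error $O(\ell^2)$. Note that $\sqrt N\ell^2\to0$. For normalized $\chi\perp\varphi$, the equation $D\varphi=0$ gives, up to $O(\ell^2)$,

$$\langle\varphi\varphi|T|\varphi\varphi\rangle=0,\qquad\langle\varphi\varphi|T|\chi\varphi\rangle=-\langle Df,\chi\rangle,\qquad\langle\varphi\varphi|T|\varphi\chi\rangle=-\langle Kf,\chi\rangle,$$

$$\langle\chi\varphi|T|\varphi\varphi\rangle=0,\qquad\langle\varphi\chi|T|\varphi\varphi\rangle=-\langle\chi,Kf\rangle.$$

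Each nonzero term is a one-particle operator times $p$ for the other particle. Replacing that $p$ by one adds only terms with at least two factors $q$, which are negligible as above. The sum is the matrix element of $-b(Df)-b(Kf)-b^\dagger(Kf)$. This proves Eq. (14).
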